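# A continuum of fixed maps for $M$-furcations in coupled maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $M$-furcation renormalization operator for $N$ coupled one-dimensional maps, for every $M\ge2$ and $N\ge2$, with no symmetry imposed. We prove that $\delta$, $\alpha$, and $M$ are the only relevant eigenvalues of the full linearized operator at the zero-coupling fixed map. For $N\ge3$ this fixed map is not isolated, even up to smooth changes of coordinates. There is one fixed map for each $N$-dimensional commutative algebra with a unit, associative or not, and two real ones are smoothly conjugate only if their algebras are isomorphic. Near zero coupling the family has $N(N-1)(N-2)/2$ moduli, contains all fixed maps, and has a stable manifold of codimension $2N^2$. We also give an exact criterion for convergence to the family at finite coupling. For three coupled logistic maps we show analytically that the critical multiplier of two-cluster cycles varies continuously with the coupling.

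PACS numbers: 05.45.-a, 05.45.Ra, 05.10.Cc

## I. INTRODUCTION

One-dimensional (1D) unimodal families with a quadratic maximum, such as the logistic map
$$f_A(x)=1-Ax^2, \tag{1}$$
have an $M$-furcation sequence of $M^n$-cycles for each superstable pattern of period $M\ge2$ [1]. The sequence accumulates at a parameter $A_\infty$ that depends on the pattern. Parameters and orbits scale with universal factors $\delta$ and $\alpha$, and period doubling [2] is the case $M=2$. The explanation of this scaling by a hyperbolic fixed function of a renormalization operator is now a theorem for every pattern [3–7].

For coupled 1D maps, period doubling near zero coupling involves two further eigenvalues, $\alpha$ and $2$ [8,9]. Kim [10] found the coupling eigenvalues $\alpha$ and $M$ for all $M$-furcations in two symmetrically coupled maps, and conjectured that his list of eigenfunctions was complete. He later found other critical points and treated $N$ maps [11], concluding that under global coupling the critical behavior of in-phase orbits does not depend on $N$.

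The analysis in Refs. [10,11] uses a reduced operator, which keeps only the first derivative of the coupling on the diagonal. It exhibits relevant eigenvalues but does not exclude others, and it cannot see couplings that vanish to second order there. Rigorous work in several dimensions covers strongly dissipative maps [12] and, recently, a renormalization two-cycle for planar maps with a fold [13]. Neither covers the zero-coupling map, whose whole Jacobian matrix vanishes at the critical point.

In this paper we treat the full nonlinear operator. In Sec. II we prove that there are no further relevant eigenvalues. We then show that the marginal directions lost in the reduction are exactly marginal, so that for $N\ge3$ they produce a continuum of inequivalent fixed maps. To our knowledge these fixed maps are new. In Sec. III we show that they govern simple systems of three logistic maps, and that they have different critical multipliers. Section IV is a summary.

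Two of our tools are borrowed. Transfer operators built from the branches of the fixed function come from Ref. [14], and the description of quadratic maps by commutative algebras goes back to Markus [15].

## II. RENORMALIZATION ANALYSIS

In this section we first set up the operator and state the results. We then compute its linearization, construct the fixed maps, and determine which maps are attracted to them.

### A. Coupled maps and results

Fix a pattern of period $M$. Let $f$ be its 1D fixed function, put $I=[-1,1]$, and let superscripts on maps denote iterates. We use three known facts.

**(F1)** [4–6] The function $f$ is even and real analytic near $I$, maps $I$ into itself, and has no critical point in $I$ except $0$. It satisfies
$$f(s)=\alpha f^M(s/\alpha),\qquad f(s)=1+cs^2+O(s^4),\qquad c<0,\quad|\alpha|>1 .$$
Its fixed point $x^*\in(0,1)$ has multiplier $\lambda^*<-1$. The renormalizations of $f_{A_\infty}$, normalized to equal $1$ at $0$, converge geometrically to $f$ on a complex neighborhood of $I$.

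**(F2)** [4] Let $I_{n,j}=f^j(\alpha^{-n}I)$. There are $C$ and $\theta<1$ such that $\sum_{j<M^n}|I_{n,j}|\le C\theta^n$. For $1\le j\le M^n$, the map $f^{j-1}$ is a diffeomorphism on $I_{n,1}$ with distortion at most $C$.

**(F3)** [6,7] On even analytic functions, the derivative at $f$ of the normalized 1D operator has a simple eigenvalue $\delta>1$. The rest of its spectrum lies inside the unit circle.

For a map $T$ of $N$ variables $z=(x_1,\dots,x_N)$, define
$$\mathcal NT(z)=\alpha\,T^M(z/\alpha). \tag{2}$$
We hold $\alpha$ fixed, so $\mathcal N$ commutes with linear changes of coordinates. By (F1), $\alpha^nf_{A_\infty}^{M^n}(0)$ converges geometrically to a nonzero limit. Hence a suitable dilation $f_0$ of $f_{A_\infty}$ satisfies $f_n\equiv\mathcal N^nf_0\to f$.

Put $e=(1,\dots,1)$ and write $z=se+y$, where $y$ lies in $Y=\{\sum y_i=0\}$. We use the norm $\max(|s|,|y|)$. "Near $Ie$" means on some complex neighborhood of this segment of the diagonal. If $T$ preserves the diagonal, its *reduced map* is
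$$JT(se+y)=T(se)+DT(se)\,y .$$
By the chain rule, $J\mathcal NT$ depends only on $JT$. This induced operator is the reduced operator of Refs. [10,11].

We call $T$ *flat* if it is analytic near $Ie$ and
$$T(se)=f(s)e,\qquad DT(se)=f'(s)\,\mathrm{Id}. \tag{3}$$
The zero-coupling fixed map $(f(x_1),\dots,f(x_N))$ is flat. So is $T_0(se+y)=f(s)e+f'(s)y$, which is also fixed by $\mathcal N$ and is the reduced map of every flat map.

By an *algebra* we mean a commutative bilinear product on $\mathbb C^N$ with a unit. Associativity is not required. A flat map defines an algebra through
$$T(z)=e+c\,z\cdot z+O(|z|^3), \tag{4}$$
and Eq. (3) shows that $e$ is its unit. The zero-coupling map gives the coordinatewise product.

**Theorem 1.** *For every algebra $\mathcal A$ with unit $e$ there is exactly one germ $T_{\mathcal A}$ along $Ie$ that is flat, is fixed by $\mathcal N$, and has algebra $\mathcal A$. It depends analytically on $\mathcal A$, and it is real if $\mathcal A$ is real. Two real maps $T_{\mathcal A}$ and $T_{\mathcal A'}$ are $C^1$ conjugate on small real neighborhoods of $Ie$ if and only if the real algebras $\mathcal A$ and $\mathcal A'$ are isomorphic.*

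Let $\mathcal M$ be the family of all linear conjugates of the maps $T_{\mathcal A}$.

**Theorem 2.** *At every $T_{\mathcal A}$, including the zero-coupling map, the linearization of $\mathcal N$ on all analytic perturbations has exactly the following eigenvalues of modulus at least one.*

| eigenvalue | $\delta$ | $\alpha$ | $M$ | $1$ |
|---|---|---|---|---|
| algebraic multiplicity | $N$ | $N^2$ | $N(N-1)$ | $N+N^2(N-1)/2$ |

*Near $T_{\mathcal A}$, the family $\mathcal M$ is an analytic manifold of dimension $N+N^2(N-1)/2$, and it contains all fixed maps. The maps whose renormalizations stay near $T_{\mathcal A}$ form an analytic manifold of codimension $2N^2$, and each converges geometrically to a point of $\mathcal M$.*

The function space and the iterate of $\mathcal N$ used in the last two sentences are specified in Sec. II B. Translations account for $N$ of the eigenvalues $\alpha$.

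The coordinatewise product has a finite automorphism group, so the isomorphism classes near it have dimension $N^2$. The number of moduli there is therefore
$$N+\tfrac12N^2(N-1)-N^2=\tfrac12N(N-1)(N-2).$$
It vanishes for $N=2$, and it is positive for all $N\ge3$.

**Theorem 3.** *Let $T$ be a real polynomial map that preserves the diagonal.*

*(a) $\mathcal N^nT$ converges near $Ie$ to some $T_{\mathcal A}$ if and only if $J\mathcal N^nT\to T_0$ near $Ie$. The convergence is then geometric.*

*(b) Suppose that $T$ commutes with permutations of the coordinates and acts on the diagonal as $f_0$. Let $G(s)=\partial T_1/\partial x_2$, evaluated at $se$, be the reduced coupling function. Assume that $G(0)=0$ and that $w=1-NG/f_0'$ is positive on the Cantor attractor $K$ of $f_0$. Put $\chi=\int\ln w\,d\mu$, where $\mu$ is the invariant probability measure on $K$. Then $\mathcal N^nT$ converges to some $T_{\mathcal A}$ if and only if $\chi=0$. For any value of $\chi$, the longitudinal and transverse multipliers of the in-phase $M^n$-cycle satisfy*
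$$\lambda_{2,n}=\lambda_{1,n}\exp\big[M^n\chi+O(\gamma^n)\big],\qquad\gamma<1. \tag{5}$$

Equation (5) is a finite-coupling form of the one-term scaling law that Ref. [10] obtained for infinitesimal nonlinear coupling.

### B. The linearized operator

Put $\varphi_{n,j}(s)=f^j(s/\alpha^n)$ for $0\le j<M^n$, and $\varphi_j=\varphi_{1,j}$. By the fixed-point equation, the $\varphi_{n,j}$ are the $n$-fold compositions of the $\varphi_j$.

The length $|I_{n,1}|$ is comparable to $\alpha^{-2n}$, and $|\varphi_{n,1}'|\le C\alpha^{-2n}$ on $I$. Bounded distortion therefore gives $|\varphi_{n,j}'|\le C|I_{n,j}|$ on $I$, and so
$$\sum_{j<M^n}\max_I|\varphi_{n,j}'|\le C\theta^n. \tag{6}$$
Here and below $C$ may change from line to line.

Fix $p$ so that the sum (6) is at most $1/4$ for $n=p$. Let $U_a$ be the complex $a$-neighborhood of $I$, and let $\Omega_a=\{se+y:s\in U_a,\ |y|<a\}$. Denote by $\mathcal B_a$ the Banach space of bounded analytic maps $\Omega_a\to\mathbb C^N$. For small $a$,
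$$\sum_{j<M^p}\sup_{U_a}|\varphi_{p,j}'|\le\tfrac12 . \tag{7}$$

If $T$ is flat, then
$$T^j\big((se+y)/\alpha^n\big)=\varphi_{n,j}(s)\,e+\varphi_{n,j}'(s)\,y+O(|y|^2). \tag{8}$$
Hence, for all small $a$, each map $z\mapsto T^j(z/\alpha^p)$ with $j<M^p$ sends $\Omega_a$ into $\Omega_{3a/4}$. It follows that $F=\mathcal N^p$ is analytic near $T$ in $\mathcal B_a$. Its derivative is compact by Montel's theorem. The nonlinear statements of Theorem 2 refer to $F$ on $\mathcal B_a$.

Now let $T$ be any flat fixed map. The linearization of $\mathcal N$ acts on germs along $Ie$ by
$$(\mathcal Lv)(z)=\alpha\sum_{j=0}^{M-1}DT^{M-1-j}\big(T^{j+1}(z/\alpha)\big)\,v\big(T^j(z/\alpha)\big).$$
Iterating $\mathcal L^p$ enlarges the domain of any germ until it contains $\Omega_a$. Thus the generalized eigenspaces of $\mathcal L^p$ with nonzero eigenvalue are the same for germs and for $\mathcal B_a$. They are finite dimensional, and $\mathcal L$ acts on them. The same remarks apply to the one-variable operators below. By spectrum we always mean the nonzero eigenvalues with their algebraic multiplicities.

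Let $Z_k$ be the space of perturbations that are $O(|y|^k)$. By Eq. (8) it is invariant under $\mathcal L$. An element of $Z_k/Z_{k+1}$ is a vector-valued form of degree $k$ in $y$. It has $N\binom{N+k-2}{k}$ coefficients $h(s)$, and $\mathcal L$ acts on each of them by
$$(L_kh)(s)=\sum_{j=0}^{M-1}b_j(s)\,\varphi_j'(s)^k\,h(\varphi_j(s)),\qquad b_j(s)=\alpha\,(f^{M-1-j})'\big(f^{j+1}(s/\alpha)\big).$$
The spectral projections of $\mathcal L^p$ preserve each $Z_k$ and induce those of $L_k^p$ on the quotients. Also $\bigcap_kZ_k=0$. The spectrum of $\mathcal L$ is therefore the union over $k\ge0$ of $N\binom{N+k-2}{k}$ copies of the spectrum of $L_k$. The reduced coupling operator of Ref. [10] is $L_1$.

Differentiating the fixed-point equation gives
$$b_j(s)\,f'(\varphi_j(s))\,\varphi_j'(s)=f'(s). \tag{9}$$
Taking $j=0$ and $s\to0$ yields $b_0(0)=\alpha^2$, that is, $(f^{M-1})'(1)=\alpha$.

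*The case $k=0$.* Even functions are invariant under $L_0$. They include the dilation $f-sf'$, with eigenvalue $1$, and the quotient by it is the operator in (F3). Modulo even functions, $L_0h=b_0(s)h(s/\alpha)$. This is triangular in the odd Taylor coefficients, with diagonal entries $\alpha,\alpha^{-1},\alpha^{-3},\dots$. The translation $1-f'$ has eigenvalue $\alpha$. So the eigenvalues of $L_0$ of modulus at least one are $\delta$, $\alpha$, and $1$, once each.

*The case $k\ge1$.* Since $\varphi_j'(0)=0$ for $j\ge1$, we have $(L_kh)(0)=\alpha^{2-k}h(0)$. The functions with $h(0)=0$ thus form an invariant subspace of codimension one. Writing them as $h=f'\psi$ and using Eq. (9), we obtain
$$L_k(f'\psi)=f'P_{k-1}\psi,\qquad P_m\psi=\sum_{j=0}^{M-1}(\varphi_j')^m\,\psi\circ\varphi_j .$$
For $m\ge1$, Eq. (6) gives $\max_I|P_m^n\psi|\le(C\theta^n)^m\max_I|\psi|$. Every eigenvalue of $P_m$ therefore has modulus at most $\theta^m$. For $m=0$ we have $P_01=M$ and $(P_0\psi)'=P_1\psi'$. Consequently
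$$\operatorname{spec}L_1=\{\alpha,M\}\cup\operatorname{spec}P_1,\qquad\operatorname{spec}L_k=\{\alpha^{2-k}\}\cup\operatorname{spec}P_{k-1}\quad(k\ge2). \tag{10}$$

There are $N$ copies of $L_0$, $N(N-1)$ copies of $L_1$, and $N^2(N-1)/2$ copies of $L_2$. Adding their contributions gives the table in Theorem 2, at every flat fixed map.

The completeness conjectured in Ref. [10] does not hold. The eigenfunctions of $L_1$ listed there are one function $\Phi_1$ with $\Phi_1(0)=1$, the function $f'$, and the functions $f'(s)[f(s)^l-s^l]$ for $l\ge1$. Suppose that $\Phi(0)=0$ and that $\Phi$ is a uniform limit on $I$ of linear combinations of these. The coefficient of $\Phi_1$ must tend to zero, and $f(s)^l-s^l$ sums to zero over any cycle of $f$. Hence $\Phi/f'$ has the same mean on the fixed point $x^*$ as on the $M$-cycle through $x^*/\alpha$. This fails for $\Phi=f'(s)(s-x^*)^2$. Equation (10) replaces the conjecture.

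### C. The fixed maps

We now prove Theorem 1. Every map in $\mathcal B_a$ that preserves the diagonal splits uniquely as
$$T=JT+q+v . \tag{11}$$
Here $q(y)$ is a vector-valued quadratic form with constant coefficients, and $v$ belongs to
$$Z=\{v\in Z_2:\ \partial_y^2v=0\text{ at }z=0\}.$$
The three projections are bounded, by Cauchy's estimates. For a flat map, $JT=T_0$ and $z\cdot z=s^2e+2sy+q(y)/c$. Thus the forms $q$ parametrize the algebras with unit $e$.

The main observation is that renormalization conserves the algebra exactly. If $T$ is flat, then so is $\mathcal NT$. Moreover $DT^{M-1}(e)=(f^{M-1})'(1)\,\mathrm{Id}=\alpha\,\mathrm{Id}$, so
$$\mathcal NT(z)=\alpha T^{M-1}\big(e+c\,\alpha^{-2}z\cdot z+O(|z|^3)\big)=e+c\,z\cdot z+O(|z|^3). \tag{12}$$
Near $T_0$ we can therefore write
$$F(T_0+q+v)=T_0+q+\Gamma(q,v),$$
where $\Gamma$ is analytic with values in $Z$, and $\Gamma(0,0)=0$.

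The derivative $D_v\Gamma(0,0)$ is the compact operator $\mathcal L^p|_Z$. An eigenvector in $Z$ has a leading term of some order $k\ge2$ in $y$. Its nonzero coefficients are eigenfunctions of $L_k^p$, and they vanish at $s=0$ if $k=2$. By Sec. II B the eigenvalue has modulus less than one, so the spectral radius is less than one.

Choose an equivalent norm on $Z$ in which $\mathcal L^p|_Z$ is a contraction. For small $q$, the map $\Gamma(q,\cdot)$ then contracts a fixed small ball into itself by a factor $\gamma<1$. Its fixed point $v(q)$ is analytic in $q$, with $v(0)=0$. This construction works for every small $a$.

To remove the smallness of $q$, let $S_r(se+y)=se+ry$ and $T^{[r]}=S_r^{-1}TS_r$. This conjugation commutes with $\mathcal N$ and fixes $T_0$. If $T$ preserves the diagonal and is analytic near $\overline U_ae$, Taylor's formula gives
$$\|T^{[r]}-JT^{[r]}\|=O(r)\qquad(r\to0). \tag{13}$$
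In particular $q^{[r]}=O(r)$. For any $q$, take $r$ small and conjugate $T_0+q^{[r]}+v(q^{[r]})$ back. The result is a flat fixed map $T_{\mathcal A}$ of $F$ with the prescribed algebra. It is analytic in $q$, because one $r$ serves for all nearby $q$.

Suppose that two flat germs are fixed by $F$ and have the same algebra. Choose $a$ so that both are analytic near $\overline U_ae$. By Eq. (13), for small $r$ their conjugates lie in the ball of contraction, so they coincide. Applying this uniqueness to $\mathcal NT_{\mathcal A}$ shows that $\mathcal NT_{\mathcal A}=T_{\mathcal A}$. It also shows that $T_{\mathcal A}$ is real for real $\mathcal A$, and that an isomorphism $\mathcal A\to\mathcal A'$ conjugates $T_{\mathcal A}$ to $T_{\mathcal A'}$.

Conversely, let $H\circ T_{\mathcal A}=T_{\mathcal A'}\circ H$ for a $C^1$ diffeomorphism $H$. For either map, the origin is the only zero of $DT$ in a small neighborhood of $Ie$. This follows from Eq. (3) and from $DT(z)e=2cz+O(|z|^2)$. Hence $H(0)=0$, and $H$ fixes every point $z_j=f^j(0)e$ of the critical orbit.

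For $j\ge1$, the derivatives of both maps at $z_j$ equal the same nonzero scalar. Differentiating the conjugacy there gives $DH(z_{j+1})=DH(z_j)$. Since $z_{M^n}=\alpha^{-n}e\to0$, we obtain $DH(0)=DH(e)\equiv S$. Expanding the conjugacy at the origin now gives
$$cS(z\cdot z)=c\,(Sz)\cdot'(Sz)+o(|z|^2).$$
So $S$ is an isomorphism of the algebras, and Theorem 1 is proved.

### D. The stable manifold

We need a standard fact about manifolds of fixed points (compare Ref. [16]). We include a proof because our operator is not invertible.

**Lemma.** *Let $F$ be analytic near a fixed point in a Banach space, with compact derivative there. Suppose that $1$ is the only eigenvalue on the unit circle, and that the point lies on an analytic manifold $\mathcal M$ of fixed points whose dimension is the algebraic multiplicity of $1$. Then every orbit that stays in a small neighborhood converges geometrically to a point of $\mathcal M$. Near the fixed point, the initial points of these orbits form an analytic manifold. Its codimension is the number of eigenvalues outside the unit circle.*

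*Proof.* The tangent space of $\mathcal M$ consists of eigenvectors for $1$, so it is the whole generalized eigenspace. Choose coordinates $(\zeta,\xi)$, with $\xi=(\xi^-,\xi^+)$, in which $\mathcal M=\{\xi=0\}$ and
$$F=(\zeta,\ D_-\xi^-,\ D_+\xi^+)+R(\zeta,\xi),\qquad R(\zeta,0)=0,\quad DR(0)=0 .$$
Use adapted norms with $\|D_-\|,\|D_+^{-1}\|\le\gamma<1$, and the maximum norm on products. In a small neighborhood, $|R|\le\sigma|\xi|$ with $\sigma$ as small as we wish.

If $\xi\ne0$ and $|\xi^+|\ge|\xi^-|$, this inequality persists. Then $|\xi^+|$ grows geometrically, and the orbit leaves. An orbit that stays therefore satisfies $|\xi_{m+1}|\le(\gamma+\sigma)|\xi_m|$ and $|\zeta_{m+1}-\zeta_m|\le\sigma|\xi_m|$, so it converges geometrically.

With $R_k=R(\zeta_k,\xi_k)$, such orbits are the small solutions of
$$\zeta_m=\zeta_0+\sum_{k<m}R_k^0,\qquad\xi_m^-=D_-^m\xi_0^-+\sum_{k<m}D_-^{m-1-k}R_k^-,\qquad\xi_m^+=-\sum_{k\ge m}D_+^{m-1-k}R_k^+ .$$
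Fix $\gamma+\sigma<\gamma'<1$, and give sequences the norm $\sup|\zeta_m|+\sup\gamma'^{-m}|\xi_m|$. Since $R(\zeta,0)=0$ and $DR(0)=0$, the nonlinear terms define an analytic map of sequences with zero derivative at the origin. The implicit function theorem then gives $\xi_0^+$ as an analytic function of $(\zeta_0,\xi_0^-)$. ∎

By Theorem 1, the members of $\mathcal M$ near $T_{\mathcal A}$ are parametrized analytically by algebras with an arbitrary unit. The unit contributes $N$ parameters, and $q$ contributes $N^2(N-1)/2$. This parametrization is an embedding in $\mathcal B_a$ for small $a$, because the value and Hessian of the map at $0$ recover the unit and the product.

The dimension equals the multiplicity of the eigenvalue $1$ found in Sec. II B. The number of expanding eigenvalues is $N+N^2+N(N-1)=2N^2$. The lemma now completes the proof of Theorem 2.

### E. Convergence at finite coupling

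We turn to Theorem 3. In part (a), necessity follows from Cauchy's estimates.

For sufficiency, consider the operator induced by $F$ on reduced maps. Its derivative at $T_0$ is block triangular, with one block $L_0^p$ and $N(N-1)$ blocks $L_1^p$. The eigenvalue $1$ is simple, and the dilations of $T_0$ form a curve of fixed points. By the lemma, $d_m=\|JF^mT-T_0\|$ tends to zero geometrically.

Conjugation by $S_r$ with $r\le1$ does not increase $d_m$. First choose $m_0$ so that $\sum_{m\ge m_0}d_m$ is small. Then use Eq. (13) to choose $r$ so that $F^{m_0}T^{[r]}$ is close to $T_0$.

Let $q_m$ and $v_m$ be the components (11) of $F^mT^{[r]}$. The operator $F$ is Lipschitz near $T_0$, so replacing the reduced part by $T_0$ changes the image by at most $Cd_m$. Hence, as long as the orbit stays in the ball of Sec. II C,
$$\|q_{m+1}-q_m\|\le Cd_m,\qquad\|v_{m+1}-v(q_{m+1})\|\le\gamma\|v_m-v(q_m)\|+Cd_m .$$
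By induction it stays there for all $m\ge m_0$. It converges geometrically to $T_0+q_\infty+v(q_\infty)$, which is one of the maps of Theorem 1. Undoing the conjugation and applying $\mathcal N$ up to $p-1$ more times proves (a).

In part (b), symmetry implies that $DT(se)$ acts on $Y$ as the scalar $f_0'-NG=f_0'w$. Therefore
$$J\mathcal N^nT(se+y)=f_n(s)\,e+f_n'(s)\prod_{j<M^n}w\big(f_0^j(s/\alpha^n)\big)\,y . \tag{14}$$

The maps $s\mapsto f_0^j(s/\alpha^n)$ are compositions of the branches $s\mapsto f_k^i(s/\alpha^p)$, $i<M^p$, taken at levels $k$ that differ by $p$. For large $k$, Eq. (7) and $f_k\to f$ show that these branches send $U_a$ into itself, and that their Lipschitz constants sum to at most $3/4$. The remaining outer factors range over finitely many polynomials. Hence
$$\sum_{j<M^n}\operatorname{diam}f_0^j(\alpha^{-n}U_a)=O(\gamma^n)$$
for some $\gamma<1$.

For large $n$, the $j$th of these sets contains the $j$th of the $M^n$ cyclically permuted pieces of $K$. Each piece has measure $M^{-n}$, and $\ln w$ is analytic near $K$. Comparing each term with the mean of $\ln w$ over its piece gives
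$$\sum_{j<M^n}\ln w\big(f_0^j(s/\alpha^n)\big)=M^n\chi+O(\gamma^n),$$
uniformly on $U_a$.

By Eq. (14), the reduced maps converge to $T_0$ exactly when $\chi=0$. Evaluating at the fixed point of $f_n$ near $x^*$ gives Eq. (5). This proves Theorem 3.

## III. DIRECT ANALYSIS OF THREE COUPLED MAPS

As an example, we take three logistic maps at $A=A_\infty$, for any pattern, and show that the modulus appears in the stability of periodic orbits. Let $T_i=1-AQ_i$, where
$$Q_i=x_i^2+\varepsilon(x_j-x_i)(x_k-x_i)+\eta\big[(x_j-x_i)^2+(x_k-x_i)^2\big] \tag{15}$$
and $\{i,j,k\}=\{1,2,3\}$. Here $\varepsilon$ is a three-body coupling and $\eta$ is an ordinary pair coupling. Both vanish to second order on the diagonal. The in-phase orbits and all their multipliers are thus those of the uncoupled system.

Define an algebra $\mathcal A$ by $z\cdot z=Q(z)$, so that $T(z)=e-A\,z\cdot z$. After the dilation of Sec. II A, Theorem 3 applies with $G=0$. The calculation in Eq. (12) shows that the quadratic part of each renormalization is a scalar multiple of $Q$. Hence $\mathcal N^nT\to T_{\mathcal A}$ for all real $\varepsilon$ and $\eta$.

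Put $\rho=\varepsilon+\eta$. Then
$$Q_2-Q_3=(x_2-x_3)\big[(1+\rho)(x_2+x_3)-2\rho x_1\big], \tag{16}$$
so the two-cluster plane $x_2=x_3$ is invariant.

A point $u=se+(\beta,0,0)$ with $\beta\ne0$ satisfies $u\cdot u=u$ exactly when
$$2s+(1+\rho)\beta=1,\qquad\beta^2\Delta=1,\qquad\Delta\equiv(1+\rho)^2+4\eta .$$
Assume $\Delta>0$, and let $u$ be the solution with $\beta>0$. The other solution is $e-u$. For $\hat y=(0,1,-1)$, symmetry and Eq. (16) give $u\cdot\hat y=\kappa\hat y$, where
$$\kappa=s-\rho\beta=\frac12\Big(1-\frac{1+3\rho}{\sqrt\Delta}\Big). \tag{17}$$
For $\eta=0$ and $\varepsilon>-1$, this is $\kappa=-\varepsilon/(1+\varepsilon)$. For $\varepsilon=0$, it is $\kappa=-2\eta^2+O(\eta^3)$.

Suppose that $1+3\rho\ne0$. Then no idempotent has three distinct coordinates, since Eq. (16) and its permutations would give $(1+\rho)\sum_jx_j-(1+3\rho)x_i=1$ for every $i$. The idempotents other than $0$ and $e$ are therefore $u$, $e-u$, and their permutations. Multiplication by them has trace $1+\kappa$ or $2-\kappa$, so $(1-2\kappa)^2$ is an isomorphism invariant.

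Theorem 1 now gives two conclusions. The limits obtained for $\eta=0$ and $\varepsilon>-1/3$ are pairwise not $C^1$ conjugate. Also, an arbitrarily weak pair coupling $\eta\ne0$, with $\varepsilon=0$, leads to a limit that is not $C^1$ conjugate to the zero-coupling map.

We finally compute a multiplier. In the coordinates $z=s_1u+s_2(e-u)$, the map on the two-cluster plane is $(s_1,s_2)\mapsto(f_A(s_1),f_A(s_2))$. Start $s_1$ on the $M^{n+1}$-cycle and $s_2$ on the $M^n$-cycle, at the points that correspond to $x^*$ under renormalization. The resulting orbit has period $M^{n+1}$, and its multiplier in the direction $\hat y$ is
$$\Lambda_n(\kappa)=\prod_{t=0}^{M^{n+1}-1}(-2A)\big[\kappa s_1(t)+(1-\kappa)s_2(t)\big]. \tag{18}$$
It depends on the couplings only through $\kappa$. For $\kappa>-1$ we may therefore take $\eta=0$ and $\varepsilon=-\kappa/(1+\kappa)$.

Fix $k$ and renormalize $n-k$ times. As $n\to\infty$, the orbit converges to the orbit of $(x^*/\alpha^{k+1},\,x^*/\alpha^k)$ under $f\times f$. At each time both coordinates lie in the same interval $I_{k,j}$, so their difference is $O(\theta^k)$. For large $k$, this cycle therefore lies in the domain on which the renormalizations converge to $T_{\mathcal A}$. That domain can be chosen locally uniformly in $\varepsilon$, because the reduced maps do not depend on $\varepsilon$ and Eq. (13) is locally uniform.

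It follows that $\Lambda_n(\kappa)$ converges to the multiplier $\Lambda(\kappa)$ of this cycle of $T_{\mathcal A}$. By Theorem 1, $\Lambda$ is real analytic for $\kappa>-1$. At $\kappa=0$ and $\kappa=1$, Eq. (18) is a product of 1D derivatives, and so
$$\Lambda(0)=(\lambda^*)^M,\qquad\Lambda(1)=\lambda^* .$$
These values differ, because $\lambda^*<-1$. Hence $\Lambda$ is a nonconstant analytic function. In particular, every sufficiently small nonzero coupling of either type in Eq. (15), taken alone, changes the critical multiplier from its uncoupled value.

## IV. SUMMARY

We have determined the local dynamics of the full $M$-furcation renormalization operator near the zero-coupling map, for any number of analytic maps with a quadratic maximum. The eigenvalues $\delta$, $\alpha$, and $M$ found in Ref. [10] are the only relevant ones, although the eigenfunctions listed there are not complete. All marginal directions integrate to a manifold of fixed maps, classified by commutative algebras with a unit.

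For two maps, this manifold near zero coupling consists of coordinate changes. For three or more, it contains a continuum of inequivalent fixed maps. The reduced operator decides whether a coupled map converges to this manifold, but it does not determine the limit. The scaling of in-phase orbits is the same at all these fixed maps, whereas the critical multipliers of two-cluster cycles vary with the coupling.
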